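\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bz}{\mathbf z}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\tF}{\widetilde F}

\title{A short proof of the generalized Ramsey--Tur\'an\\ theorem for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Jiang, Liu and Sankar showed that, among $K_t$-free graphs with sublinear independence number, the density of $K_s$ is asymptotically maximized by a balanced arrangement of Bollob\'as--Erd\H{o}s graphs. We give a short, self-contained proof. The hardest step, that the arrangement is balanced, is reduced to one exchange between two blocks and one differentiation. Szemer\'edi's regularity lemma is not needed.
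\end{abstract}

\section{Introduction}

Tur\'an's theorem determines the densest $K_t$-free graphs, and Zykov~\cite{Zykov} showed that the same graphs have the most copies of every smaller clique. These graphs contain very large independent sets. Ramsey--Tur\'an theory asks what happens when such sets are forbidden. Let $\RT(n,K_s,K_t,\ell)$ be the largest number of copies of $K_s$ in a $K_t$-free graph $G$ of order $n$ with $\alpha(G)<\ell$, and put
\[
\varrho_s(K_t)=\lim_{\delta\to0}\ \lim_{n\to\infty}\frac{\RT(n,K_s,K_t,\delta n)}{\binom ns}.
\]
(The inner limit may be read as an upper or a lower limit; our proof gives the same value for both.) A sequence of $K_t$-free graphs $G_n$ of order $n$ is \emph{extremal} if $\alpha(G_n)=o(n)$ and the $K_s$-density of $G_n$ tends to $\varrho_s(K_t)$.

For $s=2$, Erd\H{o}s and S\'os~\cite{ES} solved the problem for odd $t$. The case $t=4$ is due to Szemer\'edi~\cite{Sz72} and to Bollob\'as and Erd\H{o}s~\cite{BE}, and the other even cases to Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}. Balogh, Liu and Sharifzadeh~\cite{BLS} settled the cases $s=3$ and $t=s+2$ and conjectured a general answer. Their conjecture was disproved by Gao, Jiang, Liu and Sankar~\cite{GJLS} and independently by Balogh, Magnan and Palmer~\cite{BMP}, who determined the density for $s=4,5$ and for $t\ge5s$. The main result of~\cite{GJLS} describes an extremal structure for all $s$ and $t$, in the following terms.

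\begin{defn}\label{def:partition}
Let $1\le a\le b$. A sequence of graphs \emph{admits a $(b,a)$-partition} if each vertex set can be divided into $b$ \emph{cells}, grouped into $a$ \emph{blocks}, so that:
\begin{enumerate}[label=(\arabic*)]
\item each block consists of $\lfloor b/a\rfloor$ or $\lceil b/a\rceil$ cells, whose sizes differ by at most one;
\item the edge density tends to $0$ inside a cell, to $\frac12$ between two cells of the same block, and to $1$ between different blocks.
\end{enumerate}
\end{defn}

\begin{theorem}[{\cite[Theorem 1.4]{GJLS}}]\label{thm:main}
Whenever $3\le s\le t-2$, some extremal sequence for $\varrho_s(K_t)$ admits a $(b,a)$-partition with $1\le a\le b$ and $a+b=t-1$.
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}, and of the more detailed weighted theorem from which it is derived in~\cite{GJLS}. Like that paper, we pass to weighted graphs, symmetrize, and compare two blocks at a time. There are two main differences.

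The first concerns the longest part of~\cite{GJLS}, the proof that the blocks have nearly equal numbers of cells. There, the move that improves two unbalanced blocks depends on their weights. In the harder case, the clique count is expanded in a special basis, the coefficients are shown to be positive, and the basis elements are compared. We use a single move: blocks with $P$ and $Q$ cells exchange a fraction $1/(P-Q)$ of their contents. To see that this helps, we replace the ratio $2$ between the densities $1$ and $\frac12$ by a variable $\lambda$. At $\lambda=1$ the count is an elementary symmetric polynomial. Its derivative in $\lambda$ is a multiple of a count of the same kind, with one cell fewer in each block. Induction does the rest.

The second concerns the passage to weighted graphs. We never partition the graph. We choose a few vertex sets maximizing one explicit function, and all pairs among them are then regular. So the regularity lemma is not used, and there are no exceptional pairs or vertices to account for.

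There are also smaller savings. The symmetrization needs no separate treatment of the case $b=s$, and the construction needs no random rotations. The only outside tools are the isodiametric inequality and basic probability, including the central limit theorem. Borrowed arguments are credited where they appear.

\paragraph{Organization.} Section~\ref{sec:reduction} shows that $\varrho_s(K_t)$ is the value of a weighted problem. Section~\ref{sec:weighted} describes the optimal weighted graphs and deduces Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains some remarks.

\paragraph{Notation.} The integers $3\le s\le t-2$ are fixed throughout, and $[k]=\{1,\dots,k\}$. For a graph $G$, let $d_{K_s}(G)$ be the probability that $s$ independent uniformly random vertices are pairwise adjacent. For $X,Y\subseteq V(G)$, not necessarily disjoint, $e(X,Y)$ counts the adjacent pairs in $X\times Y$, and $d(X,Y)=e(X,Y)/(|X||Y|)$. We write $e_m$ for the $m$th elementary symmetric polynomial. Logarithms are natural.

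\section{Reduction to Weighted Graphs}\label{sec:reduction}

We use the weighted problem of~\cite{GJLS}.

\begin{defn}
A \emph{weighted graph} $R$ is a finite set $V$ with vertex weights $x_v\ge0$ summing to $1$, and with an edge weight $w_{uv}\in[0,1]$ for each unordered pair of distinct vertices. An edge is \emph{light} if $0<w_{uv}\le\frac12$ and \emph{heavy} if $w_{uv}>\frac12$. Put
\[
W(S)=\prod_{v\in S}x_v\prod_{\{u,v\}\subseteq S}w_{uv},\qquad
Z(R)=\sum_{|S|=s}W(S),\qquad d_{K_s}(R)=s!\,Z(R).
\]
We call $R$ \emph{$\cK_t$-free} if $|S|+|T|\le t-1$ whenever $T\subseteq S\subseteq V$, all edges in $S$ have positive weight, and all edges in $T$ are heavy. Let $\pi_s(\cK_t)$ be the supremum of $d_{K_s}(R)$ over all $\cK_t$-free $R$.
\end{defn}

By \emph{rounding} $R$ we mean raising each edge weight to the least multiple of $\frac12$ that is at least as large. Rounding preserves $\cK_t$-freeness and does not decrease $Z$.

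\begin{theorem}\label{thm:reduction}
$\varrho_s(K_t)=\pi_s(\cK_t)$.
\end{theorem}

The two inequalities follow from Lemmas~\ref{lem:upper} and~\ref{lem:lower}. For the second, we first round and delete the vertices of weight zero.

\subsection{Upper bound}

Call a pair $(U,U')$ of nonempty vertex sets \emph{$\eps$-regular} if
\[
\bigl|e(X,Y)-d(U,U')|X||Y|\bigr|\le\eps|U||U'|\qquad\text{for all }X\subseteq U,\ Y\subseteq U'.
\]
Let $k\ge s$, and let $\bU=(U_1,\dots,U_k)$ be a tuple of nonempty vertex sets, which may overlap. Choose $u_i\in U_i$ for each $i$, and an $s$-set $I\subseteq[k]$, all uniformly and independently. Let $\Phi(\bU)$ be the probability that the $u_i$ with $i\in I$ are pairwise adjacent.

The next lemma is a variational form of the cylinder lemma of Duke, Lefmann and R\"odl~\cite{DLR}. Its proof is one step of Szemer\'edi's mean square density argument~\cite{Sz78}.

\begin{lemma}\label{lem:tuple}
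Let $0<\eps<1$ and $k\ge s$. Every graph $G$ of order $n$ has pairwise $\eps$-regular sets $U_1,\dots,U_k$, each of size at least $e^{-4k^2/\eps^3}n$, with $\Phi(\bU)\ge d_{K_s}(G)-\eps$.
\end{lemma}

\begin{proof}
Choose $\bU$ to maximize
\[
\Psi(\bU)=\Phi(\bU)+\frac{\eps}{k^2}\sum_{i<j}d(U_i,U_j)^2-\frac{\eps^3}{2k^2}\sum_i\log\frac n{|U_i|}.
\]
Comparison with $(V(G),\dots,V(G))$ gives $\Psi(\bU)\ge d_{K_s}(G)\ge0$. The first two terms of $\Psi$ are at most $1$ and $\eps$, so the bounds on $\Phi(\bU)$ and $|U_i|$ follow.

Suppose that $X\subseteq U_i$ and $Y\subseteq U_j$ violate regularity. Replace $U_i$ by $X$ or $U_i\setminus X$, with probabilities proportional to their sizes. Independently, replace $U_j$ by $Y$ or $U_j\setminus Y$ in the same way. This preserves the expected values of $\Phi$ and of all the densities, so no squared density decreases in expectation. With probability $\rho=|X||Y|/(|U_i||U_j|)$, the density $d(U_i,U_j)$ changes by more than $\eps/\rho$. Its variance is therefore at least $\eps^2$. Each of $\log|U_i|$ and $\log|U_j|$ decreases in expectation by the entropy of a coin toss, which is at most $\log2$. Hence the expected change in $\Psi$ is at least $(1-\log2)\eps^3/k^2>0$, a contradiction.
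\end{proof}

We combine this with the greedy embedding of~\cite{EHSS} and the usual counting argument.

\begin{lemma}\label{lem:upper}
For every $\gamma\in(0,1)$ there is $\delta>0$ such that each $K_t$-free graph $G$ of order $n$ with $\alpha(G)<\delta n$ satisfies $d_{K_s}(G)\le\pi_s(\cK_t)+2s^2\gamma$.
\end{lemma}

\begin{proof}
Set
\[
k=\lceil s/\gamma\rceil,\qquad \beta=(\gamma/2)^t,\qquad \eps=\frac{\gamma\beta^2}{4t},\qquad \delta=\frac\beta2\,e^{-4k^2/\eps^3}.
\]
Take $\bU$ from Lemma~\ref{lem:tuple} and write $d_{ij}=d(U_i,U_j)$. Define $R$ on $[k]$ by $x_i=1/k$ and $w_{ij}=\max\{d_{ij}-\gamma,0\}$.

Suppose that $T\subseteq S$ show that $R$ is not $\cK_t$-free. We may assume $|S|\le t$. Go through $S$, leaving the elements of $T$ until last. At $i\in S\setminus T$ we choose one vertex of $U_i$, and at $i\in T$ two adjacent vertices of $U_i$, always adjacent to all earlier choices. For each index $j$ not yet treated, let $Y_j\subseteq U_j$ be the common neighborhood in $U_j$ of the vertices chosen so far. Each step will retain at least a fraction $\gamma/2$ of $Y_j$, so that $|Y_j|\ge\beta|U_j|$ throughout.

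Consider the step at $i$. For each later $j$, let $X_j$ consist of the vertices of $U_i$ with fewer than $(d_{ij}-\gamma/2)|Y_j|$ neighbors in $Y_j$. Regularity gives $\frac\gamma2|X_j||Y_j|\le\eps|U_i||U_j|$, so $|X_j|\le\frac\beta{2t}|U_i|$. Thus $Y_i\setminus\bigcup_jX_j$ has at least $\frac\beta2|U_i|>\alpha(G)$ vertices, and it contains an edge. If $i\notin T$, choose one end of this edge; this suffices because $d_{ij}>\gamma$. If $i\in T$, choose both ends. Every later $j$ then has $d_{ij}>\frac12+\gamma$, so the two ends have at least $\gamma|Y_j|$ common neighbors in $Y_j$. The process builds a clique of order $|S|+|T|\ge t$, which is impossible. So $R$ is $\cK_t$-free.

For fixed $I$, the probability in the definition of $\Phi$ is the expectation of a product of $\binom s2$ edge indicators. Replace these one at a time by the constants $d_{ij}$. Once all vertices but $u_i,u_j$ are fixed, the other factors form a constant in $[0,1]$ times the indicator of a product set $X\times Y$. By regularity, each replacement therefore costs at most $\eps$. Replacing $d_{ij}$ by $w_{ij}$ costs at most $\gamma$ more. Finally, $s$ independent random elements of $[k]$ are distinct with probability at least $1-\binom s2/k$. Hence
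\[
\Phi(\bU)\le\E_I\prod_{\{i,j\}\subseteq I}w_{ij}+\binom s2(\eps+\gamma)\le d_{K_s}(R)+\binom s2\Bigl(\eps+\gamma+\frac1k\Bigr).
\]
The lemma follows from $d_{K_s}(G)\le\Phi(\bU)+\eps$ and $\eps,1/k\le\gamma$.
\end{proof}

\subsection{Lower bound}

We use the construction of Bollob\'as and Erd\H{o}s~\cite{BE} with several cells, as in~\cite{BLS,GJLS}; see~\cite{FLZ} for a quantitative analysis with two cells. We need the \emph{isodiametric inequality}~\cite[Section 2.2]{EG}: a measurable subset of $\mathbb R^h$ of diameter at most $D$ has volume at most that of a ball of diameter $D$.

\begin{lemma}\label{lem:lower}
Let $R$ be $\cK_t$-free, with positive vertex weights and with edge weights in $\{0,\frac12,1\}$. There are $K_t$-free graphs $G_n$ of order $n$ with $\alpha(G_n)=o(n)$ and $d_{K_s}(G_n)\ge d_{K_s}(R)-o(1)$. Moreover, $V(G_n)$ is divided into cells $V_i$, $i\in V(R)$, of size $\lfloor x_in\rfloor$ or $\lceil x_in\rceil$, with density $o(1)$ inside each cell and $w_{ij}+o(1)$ between $V_i$ and $V_j$.
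\end{lemma}

\begin{proof}
Fix a large integer $h$ and put $\eta=h^{-1/3}$. Take cells of the stated sizes. Give each vertex $v$ an independent point $\bz_v$ from the uniform probability measure $\sigma$ on the unit sphere of $\mathbb R^h$. Join distinct vertices $u\in V_i$ and $v\in V_j$ in the following cases:
\begin{itemize}[itemsep=0pt]
\item $i=j$ and $\|\bz_u+\bz_v\|<\eta$;
\item $w_{ij}=\frac12$ and $\langle\bz_u,\bz_v\rangle>\eta^2$;
\item $w_{ij}=1$.
\end{itemize}

\emph{Cliques.} No cell contains a triangle $uvy$, since $2\bz_u=(\bz_u+\bz_v)+(\bz_u+\bz_y)-(\bz_v+\bz_y)$ would give $2<3\eta$. If $w_{ij}=\frac12$, no clique contains $u,u'\in V_i$ and $v,v'\in V_j$ with $u\ne u'$ and $v\ne v'$. Otherwise $\langle\bz_u+\bz_{u'},\bz_v+\bz_{v'}\rangle$ would exceed $4\eta^2$, while by Cauchy--Schwarz it is below $\eta^2$. Given a clique, let $S$ index the cells it meets and $T$ the cells it meets twice. Its order is $|S|+|T|$, which is at most $t-1$ because $R$ is $\cK_t$-free.

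\emph{Independent sets.} Divide the sphere into finitely many measurable pieces of diameter at most $\eta/4$. With probability tending to $1$ as $n\to\infty$, each piece $D$ receives $(\sigma(D)+o(1))|V_i|$ points of each cell $V_i$. Let $J\subseteq V_i$ be independent, and let $A$ be the union of the pieces that receive a point of $J$. Any $\bz,\bz'\in A$ satisfy $\|\bz+\bz'\|\ge\eta/2$, and so $\|\bz-\bz'\|^2\le4-\eta^2/4$. The cone $\{c\bz:0\le c\le1,\ \bz\in A\}$ thus has diameter at most $\sqrt{4-\eta^2/4}$. By the isodiametric inequality,
\[
\sigma(A)\le(1-\eta^2/16)^{h/2}\le e^{-h^{1/3}/32}.
\]
Summing over the cells gives $\alpha(G_n)\le(e^{-h^{1/3}/32}+o(1))n$.

\emph{Densities.} Write $s$ of the points as $\bz_i=\mathbf g_i/\|\mathbf g_i\|$, with independent standard Gaussian vectors $\mathbf g_i$. The vector $(\langle\mathbf g_i,\mathbf g_j\rangle)_{i<j}$ is a sum of $h$ independent copies of a centered vector with identity covariance, and $\|\mathbf g_i\|/\sqrt h\to1$ in probability as $h\to\infty$. By the central limit theorem, the variables $\sqrt h\langle\bz_i,\bz_j\rangle$ converge jointly to independent standard normals. Also $\sqrt h\,\eta^2\to0$. So, as $h\to\infty$, the edge probability tends to $0$ inside a cell and to $w_{ij}$ between $V_i$ and $V_j$. Likewise, $s$ vertices in distinct cells form a clique with probability tending to the product of the corresponding edge weights. For fixed $h$, the edge and clique densities have variance $O(1/n)$, since each edge or clique depends on at most $s$ points. Letting $h$ grow sufficiently slowly with $n$ proves the lemma.
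\end{proof}

\section{The extremal weighted graphs}\label{sec:weighted}

Call a $\cK_t$-free weighted graph \emph{optimal} if it attains $\pi_s(\cK_t)$ and has as few vertices as possible subject to this. The following is~\cite[Theorem 3.1]{GJLS}.

\begin{theorem}\label{thm:weighted}
Optimal weighted graphs exist. If $R$ is one and $b=|V(R)|$, then the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} We have $b\ge s$, all vertex weights are positive, and all edge weights are $\frac12$ or $1$.
\item\label{A2} The vertices form $a=t-1-b$ nonempty blocks. Edges within blocks are light, edges between blocks are heavy, and the vertices of a block have equal weights.
\item\label{A3} The sizes of any two blocks differ by at most one.
\item\label{A4} If $B,C$ are blocks with $|B|\ge|C|$, then $x_u\le x_v$ for $u\in B$ and $v\in C$.
\item\label{A5} Either $a=1$ and $b=s$, or $a\ge2$ and every block has at most $s-1$ vertices.
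\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:lower} to an optimal $R$. The resulting sequence is extremal by Theorem~\ref{thm:reduction}. By \ref{A1}--\ref{A3}, its cells form a $(b,a)$-partition with $a+b=t-1$.
\end{proof}

We prove Theorem~\ref{thm:weighted} using one expansion repeatedly. For $u\notin S$ let $f_u(S)=\prod_{y\in S}w_{uy}$. For distinct vertices $u,v$ we have
\begin{equation}\label{eq:expand}
Z(R)=A+x_uL_u+x_vL_v+x_ux_vw_{uv}M_{uv},
\end{equation}
where, with $S$ ranging over subsets of $V\setminus\{u,v\}$,
\[
A=\sum_{|S|=s}W(S),\qquad L_u=\sum_{|S|=s-1}W(S)f_u(S),\qquad M_{uv}=\sum_{|S|=s-2}W(S)f_u(S)f_v(S).
\]
We define $L_v$, $M_{uu}$ and $M_{vv}$ in the same way, over the same sets.

\subsection{Proof of \ref{A1}}

This is Zykov symmetrization~\cite{Zykov}. Suppose that $w_{uv}=0$, and say $L_u\ge L_v$. Delete $v$ and add its weight to $u$. This preserves $\cK_t$-freeness and, by~\eqref{eq:expand}, does not decrease $Z$. Repeating the step and then rounding, we reach a graph with all edge weights in $\{\frac12,1\}$. Such a graph is $\cK_t$-free exactly when
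\begin{equation}\label{eq:free}
|V|+\omega\le t-1,
\end{equation}
where $\omega$ is the clique number of the graph of heavy edges. This leaves finitely many choices of edge weights, each with a compact simplex of vertex weights, so the supremum is attained. It is positive, because $s$ vertices joined by light edges satisfy~\eqref{eq:free}.

An optimal $R$ therefore has $b\ge s$. By minimality it has no vertex or edge of weight zero, so $W(S)>0$ for every $S$. Rounding would strictly increase $Z$ if it changed any weight. This proves~\ref{A1}.

\subsection{Proof of \ref{A2}}

Let $R$ be optimal, let $uv$ be light, and write $p=x_u$ and $q=x_v$. Following~\cite{GJLS}, form $R_u$ by resetting $w_{vy}$ to $w_{uy}$ for all $y\ne u,v$ and giving both $u$ and $v$ weight $(p+q)/2$. Define $R_v$ symmetrically. A heavy clique contains at most one of the two twins, so $\omega$ does not increase, and both graphs are $\cK_t$-free. By~\eqref{eq:expand},
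\[
Z(R_u)=A+(p+q)L_u+\tfrac18(p+q)^2M_{uu}.
\]
Combining this with the corresponding formulas for $R_v$ and $R$ gives
\[
\frac{pZ(R_u)+qZ(R_v)}{p+q}-Z(R)
=\frac18\sum_{|S|=s-2}W(S)\Bigl[\bigl(pf_u(S)-qf_v(S)\bigr)^2+pq\bigl(f_u(S)-f_v(S)\bigr)^2\Bigr].
\]
The left side is at most zero, so both sides vanish. Thus, for every light edge $uv$ of every optimal graph,
\begin{equation}\label{eq:twins}
R_u\text{ is optimal},\qquad x_u=x_v,\qquad f_u(S)=f_v(S)\ \text{ for all $(s-2)$-sets $S$ avoiding $u,v$}.
\end{equation}

Suppose that $uv$ and $uy$ are light but $vy$ is heavy. Since $b\ge s\ge3$, there is an $(s-2)$-set $S$ containing $v$ and avoiding $u,y$. By~\eqref{eq:twins}, $f_u(S)=f_y(S)$. Now pass to the graph $R_u$ formed from the edge $uv$. It is optimal and $uy$ is still light in it, but $f_y(S)$ has been halved while $f_u(S)$ is unchanged. This contradicts~\eqref{eq:twins}.

Hence the light edges form disjoint cliques, the blocks, and vertex weights are constant on each block. If there are $a$ blocks, then~\eqref{eq:free} reads $a+b\le t-1$. If this inequality were strict, we could split a vertex into two twins of half its weight, joined by a light edge. This would preserve~\eqref{eq:free} and increase $Z$, by adding the positive last term of~\eqref{eq:expand}. So $a+b=t-1$.

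\subsection{Proof of \ref{A4}}

We take \ref{A4} next because \ref{A3} uses it. The pairing of terms below comes from~\cite[Section 3.3]{GJLS}.

Let $B,C$ be distinct blocks of sizes $P\ge Q$ with vertex weights $p,q$, and suppose that $p>q$. Take $u\in B$ and $v\in C$. Consider the $(s-1)$-sets avoiding $u,v$ that have a given part $S_0$ outside $B\cup C$, and have $i$ vertices in $B$ and $j$ in $C$. Their contribution to $L_v-L_u$ is
\[
W(S_0)\,2^{-\binom i2-\binom j2}\,c_{ij}\,(2^{-j}-2^{-i}),\qquad\text{where }c_{ij}=\binom{P-1}i\binom{Q-1}jp^iq^j.
\]
For $i>j$ we have $c_{ij}\ge c_{ji}$. Indeed, either $c_{ji}=0$, or the ratio is $\prod_{\ell=j}^{i-1}\frac{(P-1-\ell)p}{(Q-1-\ell)q}\ge1$. Pairing $(i,j)$ with $(j,i)$ shows that $L_v\ge L_u$. By~\eqref{eq:expand}, giving both $u$ and $v$ weight $(p+q)/2$ increases $Z$ by
\[
\tfrac12(p-q)(L_v-L_u)+\tfrac14(p-q)^2M_{uv}>0,
\]
a contradiction.

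\subsection{Proof of \ref{A3}}

We begin with a standard instance of the Schur-concavity of $e_m$.

\begin{lemma}\label{lem:smooth}
Let $0<p\le q$, and let $\mathbf x\in\{p,q\}^N$ and $\mathbf y\in[p,q]^N$ satisfy $\sum x_i\le\sum y_i$. Then $e_m(\mathbf x)\le e_m(\mathbf y)$ for all $m$. The inequality is strict if $2\le m\le N$ and some $y_i$ lies in $(p,q)$.
\end{lemma}

\begin{proof}
Lower entries of $\mathbf y$ within $[p,q]$ until the sums agree. While two entries lie in $(p,q)$, move them apart, keeping their sum fixed, until one reaches an endpoint. Neither operation increases $e_m$, and each decreases it if $2\le m\le N$. At the end at most one entry lies in $(p,q)$. Since the sums agree, none does, and we have reached a rearrangement of $\mathbf x$.
\end{proof}

Suppose that two blocks have sizes $P\ge Q+2$ and vertex weights $p,q$. By~\ref{A4}, $p\le q$. Put $N=P+Q$ and $\tau=1/(P-Q)$. Let the blocks exchange a fraction $\tau$ of their sizes and of their total weights. That is, replace them by blocks of sizes $\tP,\tQ$ with vertex weights $\tp,\tq$, where
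\begin{align*}
\tP&=(1-\tau)P+\tau Q=P-1,&\tP\tp&=(1-\tau)Pp+\tau Qq,\\
\tQ&=\tau P+(1-\tau)Q=Q+1,&\tQ\tq&=\tau Pp+(1-\tau)Qq.
\end{align*}
The total weight, $a$ and $b$ are unchanged, so the new graph $\widetilde R$ is $\cK_t$-free. We show that $Z(\widetilde R)>Z(R)$.

Both $\tp$ and $\tq$ are weighted averages of $p$ and $q$, lying strictly between them if $p<q$. For $0\le r\le Q$ we also have
\begin{align}
(P-r)p+(Q-r)q&\le(\tP-r)\tp+(\tQ-r)\tq,\label{eq:sum}\\
(P-r)p\cdot(Q-r)q&\le(\tP-r)\tp\cdot(\tQ-r)\tq.\label{eq:prod}
\end{align}
Indeed, \eqref{eq:sum} is an equality for $r=0$, and $\tp+\tq\le p+q$ because
\[
\tp-p=\tau(q-p)\,Q/\tP\le\tau(q-p)\,P/\tQ=q-\tq.
\]
For~\eqref{eq:prod}, write the left side as $Pp\cdot Qq\cdot\bigl(1-\frac{r(N-r)}{PQ}\bigr)$, and the right side likewise. Then use $\tP\tQ>PQ$ and $\tP\tp\cdot\tQ\tq=Pp\cdot Qq+\tau(1-\tau)(Pp-Qq)^2$.

For $m\ge0$ and $0\le r\le Q$, define
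\[
F_{m,r}(\lambda)=\sum_{i+j=m}\binom{P-r}i\binom{Q-r}jp^iq^j\lambda^{ij},
\]
and define $\tF_{m,r}$ in the same way from $\tP,\tQ,\tp,\tq$.

\begin{lemma}\label{lem:key}
We have $F_{m,r}(\lambda)\le\tF_{m,r}(\lambda)$ for all $\lambda\ge1$. The inequality is strict if $\lambda>1$, $r=0$ and $2\le m\le N$.
\end{lemma}

\begin{proof}
The value $F_{m,r}(1)$ is $e_m$ evaluated at $P-r$ copies of $p$ and $Q-r$ copies of $q$, and similarly for $\tF_{m,r}(1)$. So the inequality holds at $\lambda=1$, by~\eqref{eq:sum} and Lemma~\ref{lem:smooth}. It remains to compare derivatives, which we do by induction on $m$.

If $m\le1$ or $r=Q$, then $F_{m,r}$ is constant and $\tF_{m,r}$ is nondecreasing. Otherwise, the identities $i\binom ni=n\binom{n-1}{i-1}$ and $ij-1=(i-1)(j-1)+m-2$ give
\begin{equation}\label{eq:derivative}
\frac{d}{d\lambda}F_{m,r}(\lambda)=(P-r)p\cdot(Q-r)q\cdot\lambda^{m-2}\,F_{m-2,r+1}(\lambda),
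\end{equation}
and likewise for $\tF_{m,r}$. By~\eqref{eq:prod} and induction, $\tF_{m,r}$ has at least as large a derivative as $F_{m,r}$ on $[1,\infty)$, as required.

Now let $r=0$ and $2\le m\le N$. If $p<q$, the inequality is already strict at $\lambda=1$. If $p=q$, then~\eqref{eq:prod} is strict and $\tF_{m-2,1}>0$, so the inequality between the derivatives is strict.
\end{proof}

Let $H_\ell$ be the sum of $W(S)$ over the $\ell$-sets outside the two blocks. Since $\binom i2+\binom j2=\binom{i+j}2-ij$, we have
\[
Z(\widetilde R)-Z(R)=\sum_{m=0}^s2^{-\binom m2}\bigl(\tF_{m,0}(2)-F_{m,0}(2)\bigr)H_{s-m}.
\]
By Lemma~\ref{lem:key}, every term is nonnegative. The term with $m=\min\{s,N\}$ is positive, because $s-m\le b-N$ gives $H_{s-m}>0$. This contradiction proves~\ref{A3}.

\subsection{Proof of \ref{A5}}

This property is not needed for Theorem~\ref{thm:main}. If it fails, then $b>s$ and a largest block $B$ has at least $s$ vertices. Let $p$ be its vertex weight; by~\ref{A4}, every vertex has weight at least $p$. As in~\cite{GJLS}, merge two vertices $u,v\in B$ into one vertex of weight $2p$, which forms a block by itself. This preserves $a+b$ and lowers $b$, so we get a contradiction if $Z$ does not decrease. Write $i(S)=|S\cap B|$. By~\eqref{eq:expand}, the change in $Z$ is
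\begin{equation}\label{eq:merge}
\sum_{|S|=s-1}2p\bigl(1-2^{-i(S)}\bigr)W(S)-\sum_{|T|=s-2}\tfrac12p^2\,4^{-i(T)}W(T),
\end{equation}
where $S$ and $T$ avoid $u,v$.

Extend each $T$ to a set $S=T\cup\{y\}$, taking $y\in B$ if possible. This is impossible only when $T=B\setminus\{u,v\}$, and then we take any $y\notin B$. In both cases $i(S)\ge1$ and $W(S)\ge p\,2^{-i(T)}W(T)$. So the term of $T$ in the second sum is at most $p\,2^{-i(S)}W(S)$. Each $S$ arises from at most $i(S)+1\le2^{i(S)}$ sets $T$, whose terms therefore total at most $pW(S)$. The term of $S$ in the first sum is at least $pW(S)$. Hence~\eqref{eq:merge} is nonnegative, which completes the proof of Theorem~\ref{thm:weighted}.\qed

\section{Concluding Remarks}\label{sec:remarks}

The constants in Lemma~\ref{lem:upper} satisfy $\log(1/\delta)=O_{s,t}(\gamma^{-6t-5})$. Consequently, for $0<\delta\le\frac12$, every $K_t$-free graph $G$ of order $n$ with $\alpha(G)<\delta n$ has
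\[
d_{K_s}(G)\le\varrho_s(K_t)+O_{s,t}\bigl((\log(1/\delta))^{-1/(6t+5)}\bigr).
\]
The proof in~\cite{GJLS} gives a tower-type dependence instead. For $s=2$ and $t=4$, Fox, Loh and Zhao~\cite{FLZ} avoided the regularity lemma earlier and obtained an error linear in $\delta$.

Iterating~\eqref{eq:derivative} leads to the quantities $N_{m,r}$ of~\cite[Section 3.3]{GJLS}, up to normalization. This explains why the clique count is a positive combination of them, although our proof does not need that expansion.

Theorem~\ref{thm:main} does not say which pair $(b,a)$ is best. The partial answers in~\cite[Section 4]{GJLS} rest on Theorems~\ref{thm:reduction} and~\ref{thm:weighted}, and we have not revisited them here.

\end{document}
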